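\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\begin{document}
\title[Optimal Regularity at Non-Symplectic Strata]{Optimal Analytic and Gevrey Regularity at Non-Symplectic Poisson-Treves Strata: Closed Leaves and Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a sum of squares of analytic vector fields spanning a field of planes in dimension three, with a non-symplectic stratum of type $k+1$ over a surface. No symmetry is assumed. We prove that $P$ is analytic hypoelliptic in the sense of germs along a closed leaf if and only if the neighboring leaves are closed. If $Pu\in G^s$, $1\le s\le k+1$, near the closure of a leaf spiralling between two limit cycles, then $u\in G^s$ on that leaf. On a limit cycle of multiplicity $m$, whose neighboring leaves stay in a compact set near which $Pu\in G^s$, the solution has Gevrey order
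$s+\frac{m(k+1-s)}{m+(m-1)(k+1)}$. This order is optimal for every operator in the class.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the regularity of the solutions of a sum of squares in three variables at a non-symplectic Poisson-Treves stratum. We show that the optimal regularity can be read off the return maps of the Hamilton foliation.

Treves \cite{Tr1} proposed that local analytic hypoellipticity should be equivalent to all strata being symplectic; see \cite{ABM} for a counterexample to the sufficiency. Hanges \cite{Ha} found that a non-symplectic stratum with closed leaves is compatible with analytic hypoellipticity in the sense of germs, and his example was extended in \cite{BDT}. Bove and Tartakoff \cite{BT} treated a deep stratum. They proved that
\begin{equation}\label{BT}
D_t^2+[x_1D_2-x_2D_1+t^k(x_1D_1+x_2D_2)]^2,\qquad k\ge2,
\end{equation}
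has analytic solutions for analytic data over an annulus $r_1<|x|<r_2$, although its optimal local Gevrey order is $k+1$. For a second model, whose leaves are spirals, they obtained analyticity assuming that the solution is analytic at the limit circles. The role of compact leaves is discussed in \cite{Tr2}, and global or semi-global analytic hypoellipticity has been proved for several classes on tori \cite{CH,Ta,Chi,BC,BRC}. These results give sufficient conditions, for operators with a special dependence on the variables. We know of no earlier determination of the regularity at a limit cycle.

We consider all operators having the local geometry of \eqref{BT}. Let $M$ be a real analytic manifold of dimension three and
\begin{equation}\label{P}
P=\sum_{j\ge1}Z_j^2+Z_0+c_0 .
\end{equation}
The finitely many vector fields $Z_j$, $j\geq1$, span a distribution $\D$ of constant rank two, $Z_0$ is a section of $\D$, and all coefficients are real valued and analytic. Locally $\D=\ker\omega$ with $\omega\ne0$ an analytic $1$-form. We assume, for some $k\ge2$:

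\smallskip
\noindent{\bf (H)} {\it The zero set $S$ of $\omega\wedge d\omega$ is an analytic surface transversal to $\D$, and $\omega\wedge d\omega$ is a volume form times the $(k-1)$-st power of a defining function of $S$.}
\smallskip

The stratum $\Sigma_1$ of $\Char P$ over $M\setminus S$ is symplectic, and the stratum $\Sigma_2$ over $S$ is not. The Hamilton leaves of $\Sigma_2$ project onto the integral curves of $\D\cap TS$, which we simply call the \emph{leaves}. The \emph{multiplicity} $m$ of a closed leaf is the order of vanishing of $h-\mathrm{id}$ at the fixed point, where $h$ is the square of the first return map. Thus $m=\infty$ means that all neighboring leaves are closed. If $m<\infty$ the leaf is a \emph{limit cycle}, and it is \emph{hyperbolic} if $m=1$.

Let $K\subset S$ be compact and $p\in K$. For $s,r\ge1$ we study the property

\smallskip
\noindent $\cR(s,r)$: {\it every distribution $u$ with $Pu\in G^s$ in a neighborhood of $K$ in $M$ belongs to $G^r$ in a neighborhood of $p$.}
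\smallskip

\noindent Here $G^1=C^\omega$. We say that $p$ is \emph{confined} if, for every neighborhood $U$ of $K$, the leaves through all points of $S$ sufficiently close to $p$ are contained in $U$. Put
\begin{equation}\label{rm}
r_m(s)=s+\frac{m(k+1-s)}{m+(m-1)(k+1)} .
\end{equation}

\begin{theorem}\label{th:1}
Let $P$ satisfy {\rm (H)} and let $1\le s\le k+1$. Suppose that the leaf through $p$ is not dense in a component of $S$. Then $\cR(s,r)$ holds if and only if
\begin{itemize}
\item[(i)] $r\ge s$, when $p$ is confined and is not on a limit cycle;
\item[(ii)] $r\ge r_m(s)$, when $p$ is confined and is on a limit cycle of multiplicity $m$;
\item[(iii)] $r\ge k+1$, when $p$ is not confined.
\end{itemize}
\end{theorem}

If $K$ is a single closed leaf, its points are confined exactly when $m=\infty$. Hence:

\begin{corollary}\label{cor:1}
Let $1\le s<k+1$. Then $P$ is $G^s$ hypoelliptic in the sense of germs along a closed leaf if and only if all neighboring leaves are closed.
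\end{corollary}

The main theorem of \cite{BT} is the ``if'' part for $s=1$ and the operator \eqref{BT}. To see the other cases, write $x=e^{y+i\theta}$ and consider
\[
\partial_t^2+\big(\partial_\theta+(B(y)+t^k)\partial_y\big)^2,\qquad K=\{t=0,\ |y|\le1\}.
\]
For $B=0$ this is \eqref{BT}, up to sign. Let $B=y^m(1-y^2)$ and let $Pu$ be analytic near $K$. Then $u$ is analytic on the spirals $0<|y|<1$, with no hypothesis on $u$ at the limit circles. The optimal order is $k+1$ on the circles $|y|=1$, and on the circle $y=0$ it is
\[
r_m(1)=\frac{(2m-1)(k+1)}{m+(m-1)(k+1)},
\]
for instance $9/5$ when $k=m=2$.

The regularity proof uses high powers of a vector field which preserves $\D$. This is a classical device in global analytic regularity, and our field is modelled on the first two terms of the localization in \cite{BT}. It is made to vanish on the sides of a tube following the leaves. The optimality proof rests on the nonlinear eigenvalues of Christ \cite{Ch1}, who also used them in \cite{Ch2} to disprove local analyticity in the absence of symmetry. The sufficiency in (iii) is the theorem of Derridj and Zuily \cite{DZ}.

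In the last section we take up the remaining case, that of a confined dense leaf, which cannot occur if $S$ is planar. There we do not find the exact order. We prove that it is at most $r_2(s)$.

\section{Proof of Theorem \ref{th:1}: Some preparations}

In $\R^3_{t,x,y}$ put
\[
X_1=\partial_t,\qquad X_2=\partial_x+t^k\partial_y,\qquad P_0=X_1^2+X_2^2 ,
\]
and let $X^\iota$ denote a product of $|\iota|$ of these fields. By \cite{RS}, for $w\in C_0^\infty(\R^3)$,
\begin{gather}
\|w\|_{1/(k+1)}\le C(\|w\|+\|X_1w\|+\|X_2w\|)\quad\text{if $w=0$ for $|t|\ge3$},\label{sub}\\
\|X_iX_jw\|\le C\|P_0w\|.\label{max}
\end{gather}
These global forms follow from the local ones, by translations in $(x,y)$ for \eqref{sub} and by dilations for \eqref{max}. Unmarked norms are $L^2$ norms. By H\"ormander's theorem, $u$ is smooth where $Pu$ is.

We write $a\asymp b$ if $a/b$ lies between two positive constants. Derivatives on $M$ refer to finitely many fixed charts. We use the following standard consequence of the chain rule. If $\Lambda\ge N$, $|\partial^\alpha u|\le A\Lambda^{|\alpha|}$ for $|\alpha|\le N$, and $|\partial^\alpha\Phi|\le C_\Phi^{|\alpha|}\alpha!$ for $\alpha\neq0$, then
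\begin{equation}\label{chain}
|\partial^\alpha(u\circ\Phi)|\le A(CC_\Phi\Lambda)^{|\alpha|},\qquad|\alpha|\le N .
\end{equation}
A family of maps $\Phi$ is \emph{uniformly analytic} if $C_\Phi$ can be taken bounded.

\subsection{The general scheme}
Around an arc of a leaf we build a tube which follows the neighboring leaves. It has width $\rho$ at the point under study, and we magnify it so that all its cross sections have size one. In the magnified tube $P$ is close to $P_0$. If the tube has length $L$, then $N$ derivatives of $u$ cost $(N^s+(N/L)^{k+1})^N$, and undoing the magnification costs $\rho^{-N}$. Everything therefore depends on how large $L$ can be for a given $\rho$, which is a question about return maps.

\subsection{Flat tubes along a leaf}
For an interval $I$ put
\[
T_I=\{(t,x,y):\ |t|<2,\ |y|<2,\ \dist(x,I)<2\}.
\]
An operator $\cP$ is \emph{$\epsilon$-flat on $T_I$} if both $\cP$ and its transpose have the form
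\[
P_0+\sum_{|\iota|\le2}q_\iota X^\iota,\qquad q_\iota\text{ real},\quad|\partial^\alpha q_\iota|\le\epsilon\,\alpha!\ \text{ for all }\alpha,
\]
on the larger tube obtained by replacing $2$ by $3$.

The principal symbol of $P$ defines a metric on $\D$. Let $E$ be the unit field tangent to the leaves. Fix also an analytic Riemannian metric on $M$. Let $Z^\perp$ be the Riemannian unit normal to the leaves in $S$, and $Z$ the normalized gradient along $\D$ of the signed Riemannian distance to $S$. Then $Z,E$ is an orthonormal frame of $\D$ on $S$. These fields are analytic and defined up to sign, and signs are fixed by continuation along a leaf.

Fix a compact set $K'\subset S$. An \emph{arc} is a solution $\gamma:I\to K'$ of $\gamma'=E$, with $0\in I$. It need not be injective. The map
\[
\Psi_0(\tau,\theta,z)=e^{\tau Z}e^{zZ^\perp}\gamma(\theta)
\]
gives local coordinates near the axis $\tau=z=0$. In them $Z=\partial_\tau$, and by (H) the distribution is spanned by $\partial_\tau$ and
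\[
W=\partial_\theta+\big(B(\theta,z)+\tau^kg(\tau,\theta,z)\big)\partial_z,\qquad B(\theta,0)=0 .
\]
For the right sign of $Z^\perp$ we have $g_0(\theta):=g(0,\theta,0)\asymp1$. By compactness, all these functions are holomorphic and bounded in a complex neighborhood of the axis, with size and bounds independent of the arc.

The neighboring leaves are given by $\partial_\theta Y=B(\theta,Y)$, $Y(0,z)=z$. Put $J(\theta)=\partial_zY(\theta,0)$, so that $J'/J$ is bounded. Fix a small $\epsilon_0>0$. We say that the arc \emph{has width $\rho$} if $Y(\theta,z)$ exists and $|Y|\le\epsilon_0$ for all $\theta\in I$ and all complex $|z|<\rho$. Then $\rho J\le\epsilon_0$ by the Schwarz lemma. The \emph{reduced length} of a subarc is
\[
\int(\rho J(\theta))^{-1/(k+1)}\,d\theta .
\]
As long as $Y$ is small we have $|Y(\theta,z)|\le|z|J(\theta)\exp(C|\int_0^\theta|Y||)$. Also $\sup J\le C(1+\int_IJ)$. A continuity argument therefore gives a constant $c_1>0$ such that
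\begin{equation}\label{den}
\rho\Big(1+\int_IJ\,d\theta\Big)\le c_1\quad\Longrightarrow\quad\text{the arc has width }\rho .
\end{equation}

\begin{lemma}\label{tube}
Let $\epsilon>0$. For every arc of width $\rho$ there are an increasing bijection $x\mapsto\theta(x)$ of an interval $\tilde I$ onto $I$, with $\theta(0)=0$, and an analytic local diffeomorphism $\Psi:T_{\tilde I}\to M$, with $\Psi(0,x,0)=\gamma(\theta(x))$, having the following properties. Here $\rho_x=\rho J(\theta(x))$, and the constants do not depend on the arc or on $\rho$.
\begin{itemize}
\item[(a)] $\theta'(x)\asymp\rho_x^{1/(k+1)}$, and the operator $\cP=\theta'(x)^2\,\Psi^*P$ is $\epsilon$-flat.
\item[(b)] $\Psi$ and $\log\theta'$ are uniformly analytic. The map $\Psi$ is the composition of $\Psi_0$ with an injective map sending $T_{\{x\}}$ into the ball of radius $\epsilon\rho_x^{1/(k+1)}$ about $(0,\theta(x),0)$.
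\item[(c)] The inverse of $\Psi|_{T_{\{x\}}}$ satisfies $|\partial^\alpha\Psi^{-1}|\le(C/\rho_x)^{|\alpha|}\alpha!$ for $\alpha\ne0$.
\item[(d)] On $T_{\{0\}}$ we have $\Psi(t,x,y)=\Psi^\flat(t,x,\rho y)$ with $\Psi^\flat$ uniformly analytic, and $\Psi(t,0,0)=e^{\tau Z}\gamma(0)$ with $\tau/t\asymp\rho^{1/(k+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu=(\rho J/g_0)^{1/(k+1)}$, solve $\theta'=\mu(\theta)$, and substitute
\[
\tau=\mu(\theta)t',\qquad\theta=\theta(x),\qquad z=Y(\theta,\rho y).
\]
Both $\mu$ and $\mu'/\mu$ are bounded in a fixed complex neighborhood of $I$. The map $Y(\theta,\cdot)$ is univalent on $|z|<\rho$. By Koebe's distortion theorem, $e=\partial_zY(\theta,\rho y)/J(\theta)$ and $1/e$ are bounded for complex $|y|\le1/2$ and $\theta\in I$. The differential equation extends these bounds to nearby complex $\theta$. We find
\[
\mu\partial_\tau=\partial_{t'},\qquad
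\mu W=\partial_x-\mu't'\partial_{t'}+t'^{\,k}g^\sharp\partial_y,\qquad g^\sharp=\frac g{g_0e},
\]
and $g^\sharp=1$ on the axis. Replace $t'$ by $t=t'(g^\sharp)^{1/k}$. Then $\D=\ker(dy-t^kdx)$. The frames $(\mu\partial_\tau,\mu W)$ and $(X_1,X_2)$ differ by a matrix which is holomorphic and bounded in a fixed complex neighborhood of the axis, and is the identity on the axis. Hence $\mu^2P=P_0+\sum q_\iota X^\iota$, where the $q_\iota$ are holomorphic and bounded in such a neighborhood, and those with $|\iota|=2$ vanish on the axis. Composing with $(t,x,y)\mapsto(\delta t,\delta x,\delta^{k+1}y)$, for $\delta=\delta(\epsilon)$ small, gives (a) and (b).

Before this dilation, let $\theta_*,\mu_*,J_*$ be the values at a point of the axis. The map
\[
(t,x,y)\mapsto\big(\tau/\mu_*,\ (\theta-\theta_*)/\mu_*,\ z/(\rho J_*)\big)
\]
is uniformly analytic near that point, and its differential there is the identity. Since $\mu_*\ge c\rho J_*$, the inverse function theorem gives (c). Finally, for $\theta$ near $0$ the function $Y$ is holomorphic for $|z|\le c$, and $y$ enters the substitutions only through $\rho y$. This gives (d).
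\end{proof}

\subsection{The vector field $V$ and the localization}
For a function $H$ put
\begin{equation}\label{V}
V=H\partial_y+\frac{(X_2H)X_1-(X_1H)X_2}{kt^{k-1}} .
\end{equation}
Since $[X_1,X_2]=kt^{k-1}\partial_y$, each $[V,X_i]$ is a combination of $X_1$ and $X_2$. The field $V$ is transversal to $X_1,X_2$ where $H\neq0$. In this subsection $\cP$ is $\epsilon_1$-flat, with $\epsilon_1$ small and fixed, and the constants are independent of $\cP$. We first show that powers of one transversal field control all derivatives.

\begin{lemma}\label{ell}
Let $V$ be a fixed analytic vector field transversal to $X_1,X_2$ in an open set $\Omega\subset T_{\{0\}}$, and let $\Omega'\Subset\Omega$. Suppose that $\Lambda\ge N\ge2$ and that
\[
\|V^ju\|_{L^2(\Omega)}\le A\Lambda^j,\qquad\|\partial^\alpha\cP u\|_{L^2(\Omega)}\le A\Lambda^{|\alpha|},\qquad j,|\alpha|\le N .
\]
Then $\|\partial^\alpha u\|_{L^2(\Omega')}\le CA(C\Lambda)^{|\alpha|}$ for $|\alpha|\le N$.
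\end{lemma}

\begin{proof}
Work in local coordinates in which $V=\partial_z$. Let $\alpha'$ be the part of $\alpha$ belonging to the other two variables, and put $i(\alpha)=2|\alpha|+|\alpha'|$. Take concentric balls $B_0\supset\dots\supset B_{3N}$ whose radii decrease by steps $c/N$. Since $\cP+V^2$ is elliptic,
\[
\|\nabla^2w\|_{B_i}+\Lambda\|\nabla w\|_{B_i}\le C\big(\|(\cP+V^2)w\|_{B_{i-1}}+\Lambda^2\|w\|_{B_{i-1}}\big).
\]
We prove $\|\partial^\alpha u\|_{B_{i(\alpha)}}\le CAC_1^{i(\alpha)}\Lambda^{|\alpha|}$ by induction on $i(\alpha)$. For $\alpha'=0$ this is the hypothesis, and for $|\alpha|=1$ we take $w=u$. Otherwise choose $\beta\le\alpha$ with $|\beta|=|\alpha|-2$ and $i(\beta)\le i(\alpha)-5$, and take $w=\partial^\beta u$. The term $V^2\partial^\beta u$ has index at most $i(\alpha)-1$. The terms of $[\cP,\partial^\beta]u$ in which $l\ge1$ derivatives fall on the coefficients have total coefficient at most $C(CN)^l$, order at most $|\alpha|-l$, and index at most $i(\beta)-2l+6\le i(\alpha)-l$. The induction closes if $C_1$ is large.
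\end{proof}

\begin{proposition}\label{est}
Let $\cP$ be $\epsilon_1$-flat on $T=T_{[-L,L]}$, $L\ge0$, and let $\cK\subset T_{\{0\}}$ be compact. Let $u\in C^\infty(T)$, $\Lambda\ge N\ge 2$, and
\[
\|u\|_{L^2(T)}\le A,\qquad\|\partial^\alpha\cP u\|_{L^2(T)}\le A\Lambda^{|\alpha|}\quad(|\alpha|\le N).
\]
Assume that either
\[
{\rm(A)}\quad\Lambda\ge\Big(\frac N{1+L}\Big)^{k+1}\qquad\text{or}\qquad{\rm(B)}\quad t\ne0\ \text{ on }\cK .
\]
Then $|\partial^\alpha u|\le A(C\Lambda)^{|\alpha|+2}$ on $\cK$ for $|\alpha|\le N-2$, where $C$ depends only on $\cK$ and $k$.
\end{proposition}

\begin{proof}
Assume (A). Choose $\ell<2$ with $\cK\subset(-\ell,\ell)^3$, and take
\[
H=(\ell^2-y^2)^2(\ell^{2k}-t^{2k})^2
\]
in \eqref{V}. Then $V$ has polynomial coefficients independent of $x$, and it vanishes where $|t|=\ell$ or $|y|=\ell$. The operation $\ad_V$ acts on the coefficients of an operator $\sum_{|\iota|\le2}c_\iota X^\iota$ as $V$ plus a polynomial matrix. By Cauchy's inequalities, $\ad_V^l\cP$ is such an operator, and its coefficients and their first derivatives are bounded by $C^{l+1}l!$. The functions $u_j=V^ju$ satisfy
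\begin{equation}\label{uj}
\cP u_j=V^j\cP u-\sum_{l=1}^j\binom jl(\ad_V^l\cP)u_{j-l}.
\end{equation}

Put $\Omega_a=\{|t|<\ell,\ |y|<\ell,\ |x|<a\}$ and $n_j(a)=\|u_j\|_{L^2(\Omega_a)}$. Let $a_j$ decrease from $a_0=L+1+\ell/2$ to $a_N=\ell$ by equal steps $\Delta$, and put $R_0=1+1/\Delta$. By (A), $R_0^{k+1}\le C\Lambda$. Define
\[
e_j=R_0n_j(a_j)+\sum_i\|X_iu_j\|_{L^2(\Omega_{a_j})},\qquad
F_j=A(C\Lambda)^j+\sum_{l=1}^j(CN)^le_{j-l}.
\]
The energy inequality gives $e_0\le CR_0A$.

Let $j\ge1$, $a_j\le a<a'\le a_{j-1}$ and $R=1+(a'-a)^{-1}$. Take a cutoff $\chi(x)$ equal to $1$ for $|x|\le a$ and supported in $|x|<a'$, with $|\chi'|\le CR$. The function $w=\chi u_j$ vanishes on $\partial\Omega_{a'}$, and we extend it by zero. Multiply \eqref{uj} by $\chi^2\bar u_j$ and integrate one field by parts in each second order term. There are no boundary terms, and we obtain
\begin{equation}\label{energy}
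\|w\|+\|X_1w\|+\|X_2w\|\le C(Rn_j(a')+F_j).
\end{equation}

Split $\hat w$ at $|\xi|=\Theta^{k+1}$, where $\Theta\ge1$. For the high frequencies use \eqref{sub} and \eqref{energy}. For the low ones use $w=\dive(\chi u_{j-1}V)-u_{j-1}\dive(\chi V)$, which holds in $\R^3$ after extension by zero because $\chi V$ vanishes on $\partial\Omega_{a'}$. This gives
\[
n_j(a)\le C\Theta^{-1}(Rn_j(a')+F_j)+C(\Theta^{k+1}+R)\,n_{j-1}(a_{j-1}).
\]
With $\Theta=2C(R+R_0)$ we get
\[
n_j(a)\le\tfrac12n_j(a')+R_0^{-1}F_j+C\big(R_0+(a'-a)^{-1}\big)^{k+1}n_{j-1}(a_{j-1}).
\]
Iterate this along a sequence increasing from $a_j+\Delta/2$ to $a_{j-1}$, whose gaps form a geometric progression of ratio greater than $2^{-1/(k+1)}$. The result is
\[
n_j(a_j+\Delta/2)\le C\big(R_0^{-1}F_j+R_0^{k+1}n_{j-1}(a_{j-1})\big).
\]
Using \eqref{energy} once more, we find $e_j\le C(F_j+\Lambda e_{j-1})$. By induction $e_j\le CR_0A(C\Lambda)^j$, and so $n_j(\ell)\le CA(C\Lambda)^j$. Since $H>0$ in $\Omega_\ell$, Lemma \ref{ell} and Sobolev's inequality finish the proof in case (A).

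In case (B) we may assume that $t$ has a fixed sign on $\cK$, say $t>\ell'>0$. Multiply $H$ by $(\ell^2-x^2)^2(t-\ell')^2$ and work in the box $\Omega_\ell\cap\{t>\ell'\}$. Now $V$ is analytic near the closed box and vanishes on its whole boundary. The same argument applies with $\chi=1$ and $R=R_0=1$.
\end{proof}

\subsection{The leaves near a limit cycle}
Let $\Gamma$ be a limit cycle of multiplicity $m$, and $y$ a coordinate on a transversal, vanishing on $\Gamma$. Let $h$ be the square of the return map in either direction. Then $h'>0$ and $h(y)=y+ay^m+O(y^{m+1})$ with $a\ne0$. Hence
\[
h'(y)=(h(y)/y)^m(1+O(|y|^m)).
\]
As long as the orbit $y_j=h^j(y)$ stays in a small set $0<|y|\le y_*$, it is monotone and $|y_{j+1}|\asymp|y_j|$. It follows that
\begin{equation}\label{orbit}
|y_{j+1}-y_j|\asymp|y_j|^m,\qquad\sum_j|y_j|^m\le C,\qquad(h^j)'(y)\asymp|y_j/y|^m .
\end{equation}
On the arc issuing from $y$, the return times are $\asymp1$, and $J\asymp(h^j)'(y)$ between $y_j$ and $y_{j+1}$. In particular:
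\begin{equation}\label{spiral}
\parbox{0.8\textwidth}{if a non-closed half-leaf spirals to a limit cycle, then $\int J\,d\theta$ is finite on it, and is uniformly bounded on the half-leaves with nearby initial points.}
\end{equation}

We also use the theorem of Schwartz \cite{Sc}, \cite[Ch.~VII]{Har}: a compact minimal set of a $C^2$ flow without stationary points on a connected surface is a closed orbit or the whole surface, which is then a torus. Apply it on a cover orienting the foliation. In a component of $S$ whose leaves are not all dense, it shows that a relatively compact half-leaf accumulates on a closed leaf. By the above description of $h$, the half-leaf either lies on that closed leaf or spirals to it, and in the second case the closed leaf is a limit cycle.

We say that $p$ \emph{has exponent $\nu$ in $K'$} if, for all $q\in S$ near $p$ and all small $\rho$, there is an arc in $K'$ of width $\rho$ with $\gamma(0)=q$ whose two halves have reduced length at least $c\rho^{-\nu}$, with $c>0$ independent of $q,\rho$. Put
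\[
\nu_m=1-\frac1m+\frac1{k+1}.
\]
Arcs of a small fixed length show that $p$ has exponent $\nu_1$ in any compact neighborhood of $p$ in $S$.

\begin{lemma}\label{dyn}
Suppose that $K'$ contains the leaves through all points of $S$ near $p$, and that the leaf through $p$ is not dense in its component. If $p$ is not on a limit cycle, its whole leaf $\gamma:\R\to K'$ has a positive width. If $p$ is on a limit cycle of multiplicity $m$, then $p$ has exponent $\nu_m$ in $K'$.
\end{lemma}

\begin{proof}
If the leaf is closed and $m=\infty$, then $Y(\theta,z)$ is periodic in $\theta$ for small complex $z$. If it is not closed, \eqref{spiral} and \eqref{den} apply. This proves the first statement.

For the second we may assume that $m\ge2$ and that $q$ is a point $y$ of the transversal through $p$. It suffices to produce the width $c\rho$, and we treat the two directions separately.

Let $|y|^m\le\rho$. For $j\le c\rho^{1/m-1}$ we have $|y_j|\le2\rho^{1/m}$ and $|\log h'(y_j)|\le C\rho^{1-1/m}$. Thus $J\asymp1$ on an arc of length $\asymp\rho^{1/m-1}$. This arc has width $c\rho$ by \eqref{den}, and its reduced length is $\asymp\rho^{-\nu_m}$.

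Let $|y|^m>\rho$. We claim that $\int J\le C|y|^{-m}$ over the whole half-leaf. While $|y_j|\le y_*$ this follows from \eqref{orbit}. If the orbit leaves that region, it passes through the compact set $cy_*\le|y_j|\le y_*$, and at that moment $J\asymp|y|^{-m}$. For $y_*$ small, the half-leaves issuing from this set lie in $K'$ and are not closed. They therefore spiral to limit cycles, and the claim follows from \eqref{spiral} and compactness. By \eqref{den} the whole half-leaf has width $c\rho$, and its reduced length is infinite.
\end{proof}

\section{Proof of Theorem \ref{th:1}: Regularity}

\begin{proposition}\label{reg}
Let $Pu\in G^s$ near $K'$, where $1\le s\le k+1$.
\begin{itemize}
\item[(1)] If there is an arc $\gamma:\R\to K'$ of positive width with $\gamma(0)=p$, then $u\in G^s$ near $p$.
\item[(2)] If $p$ has exponent $\nu$ in $K'$, then $u\in G^r$ near $p$, where
\[
r=s+\frac1\nu\Big(1-\frac s{k+1}\Big).
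\]
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\epsilon\le\epsilon_1$ so small that all tubes given by Lemma \ref{tube} lie in one compact subset of the open set where $Pu\in G^s$. If $L\le N$, then by \eqref{chain} the function $u\circ\Psi$ satisfies the bounds required in Proposition \ref{est}, with $A=CN^{1/2}$ and $\Lambda=CN^s$.

In case (1) we have $\tilde I=\R$, and $\Psi$ does not depend on $N$. Taking $L=N$ we find that $u\circ\Psi\in G^s$ near the origin.

In case (2) take $\rho=\rho_*N^{s-r}$, with $\rho_*$ small and fixed. For every $q\in S$ near $p$ there is a tube centered at $q$ with $L=cN^{1-s/(k+1)}$. Condition (A) holds after enlarging the constant in $\Lambda$. We apply Proposition \ref{est} on the segment $|t|\le1$, $x=y=0$. By Lemma \ref{tube}(c), (d) and \eqref{chain},
\begin{equation}\label{final}
|\partial^\alpha u|\le C(CN^s/\rho)^N\le C_2^{N+1}N^{rN},\qquad|\alpha|=N-2,
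\end{equation}
at the points $e^{\tau Z}q$ with $|\tau|\le c_2\rho^{1/(k+1)}$.

If $|\tau|$ is small but exceeds $c_2\rho^{1/(k+1)}$, use the arc reduced to the point $q$, with width $\rho'=(|\tau|/c_2)^{k+1}\ge\rho$. Then $e^{\tau Z}q=\Psi(t,0,0)$ with $c\le|t|\le1$, and case (B) gives \eqref{final} again. Thus \eqref{final} holds in a neighborhood of $p$ independent of $N$.
\end{proof}

For $\nu=\nu_m$ the order in (2) is $r_m(s)$, and $r_1(s)=k+1$. This gives the sufficiency in (iii). Suppose that $p$ is confined and $Pu\in G^s(U)$, with $U\supset K$ open. Take $K\subset U'\Subset U$ with $U'$ open, and $K'=S\cap\overline{U'}$. Then Lemma \ref{dyn} and Proposition \ref{reg} give the sufficiency in (i) and (ii).

\section{Proof of Theorem \ref{th:1}: Optimality}

The condition $r\ge s$ is always necessary, as one sees by taking for $u$ an arbitrary $G^s$ function. This settles (i). For (ii) and (iii) we show that an oscillation created at one end of a flat tube must reach the other end.

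\subsection{Transmission through a flat tube}
Fix numbers
\begin{equation}\label{abd}
\frac1{k+1}<a<b<d<1 .
\end{equation}
For large $\lambda$ put $\sigma=\lambda^{1/(k+1)}$, $N=\lfloor\lambda^b\rfloor$ and $\delta_\lambda(t,x,y)=(\sigma t,\sigma x,\lambda y)$. All cutoffs in this subsection are of class $G^{1/d}$.

\begin{proposition}\label{trans}
There are $\epsilon>0$ and functions $f_\lambda\in C_0^\infty((-1,1)^3)$ with
\begin{equation}\label{fl}
|\partial^\alpha f_\lambda|\le C^{|\alpha|+1}(\lambda+|\alpha|^{1/d})^{|\alpha|}
\end{equation}
having the following property. Given $C_0$, if $\lambda$ is large enough, there exist no $L\le C_0\lambda^a/\sigma$, $\epsilon$-flat operator $\cP$ on $T=T_{[0,L]}$ and $u\in C^\infty(T)$ such that
\begin{gather}
|u|+|\nabla u|\le\lambda^{C_0},\qquad|\cP u-f_\lambda|\le e^{-\lambda^b}\qquad\text{on }T,\label{h1}\\
|\partial_y^ju|+|\partial_y^j\nabla u|\le\lambda^{C_0+dj}\qquad\text{on }T_{\{L\}},\quad j\le N .\label{h2}
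\end{gather}
\end{proposition}

\begin{proof}
We construct an approximate null solution $v$ of ${}^t\cP$ and pair it with $u$. A quantity is called \emph{negligible} if it is $O(e^{-c\lambda^b})$ for some $c>0$. The letter $A$ stands for factors $e^{C\lambda^a}$. Multiplication by $A$ preserves negligibility.

\smallskip
\emph{Step 1. The model.} On $L^2(\R)$ consider
\[
\cA(\zeta,\eta)=-\partial_t^2+(\zeta+t^k\eta)^2,\qquad\zeta\in\mathbb C,\quad\tfrac12\le\eta\le2 .
\]
This is an analytic family with compact resolvent and fixed domain $\{w\in H^2:t^{2k}w\in L^2\}$. It is positive for real $\zeta$. Its lowest eigenvalue tends to infinity as $\zeta\to\pm\infty$, because for each $R$ the measure of $\{t:|\zeta+t^k\eta|\le R\}$ tends to zero. Moreover
\[
\operatorname{Re}\langle\cA(\zeta,\eta)w,w\rangle=\langle\cA(\operatorname{Re}\zeta,\eta)w,w\rangle-(\operatorname{Im}\zeta)^2\|w\|^2 .
\]
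Hence $\cA(\zeta,\eta)^{-1}$ is meromorphic in $\zeta$, has no real poles, and is uniformly bounded for large $|\zeta|$ in each horizontal strip.

By \cite{Ch1}, for every $k\ge2$ there is a $\zeta$ for which $\cA(\zeta,1)w=0$ has a nonzero bounded solution, and such a solution decays exponentially. So there is a pole, and by conjugation there is one in the lower half plane. Choose $0<\kappa_1<\kappa_2$ such that $\cA(\zeta,1)^{-1}$ has a pole between the lines $\operatorname{Im}\zeta=-\kappa_i$ and none on them. Fix $\delta<1/8$ such that $\cA(\zeta,\eta)^{-1}$ is uniformly bounded on these lines for $|\eta-1|\le4\delta$.

For $i=1,2$ put
\[
\|v\|_{0,i}=\|e^{-\kappa_i\sigma x}v\|,\qquad\|v\|_{2,i}=\sum_{|\iota|\le2}\sigma^{2-|\iota|}\|X^\iota v\|_{0,i}.
\]
Let $\cH^0_i,\cH^2_i$ be the corresponding spaces of functions on $\R^3$ whose spectrum in $y$ lies in $|\eta/\lambda-1|\le4\delta$. Then $P_0:\cH_i^2\to\cH_i^0$ is an isomorphism, with bounds independent of $\lambda$. Indeed, by dilation we may take $\lambda=1$. The Fourier transform in $(x,y)$ gives a unique solution with $\|v\|_{0,i}\le C\|P_0v\|_{0,i}$. The function $w=e^{-\kappa_ix}v$ satisfies $(P_0+2\kappa_iX_2+\kappa_i^2)w=e^{-\kappa_ix}P_0v$, and is in the Schwartz class for a dense set of data. The remaining terms of $\|v\|_{2,i}$ are then bounded by \eqref{max} and $\|X_jw\|^2\le\|P_0w\|\,\|w\|$.

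Let $g_*=g_1(t)e^{-x^2}g_2(y)$, with $g_1,\hat g_2\in G_0^{1/d}$. We take $\hat g_2$ supported in $|\eta-1|\le\delta$, with $\hat g_2(1)\ne0$. By density we can take $g_1$ so that $\cA(\zeta,1)^{-1}g_1$ has a pole between the two lines. For $\lambda=1$ let $v_{*i}\in\cH_i^2$ solve $P_0v_{*i}=g_*$. By the residue theorem, the Fourier transform in $y$ of $v_*=v_{*2}-v_{*1}$ is, at $\eta=1$, a nonzero exponential polynomial in $x$. It is continuous in $\eta$, so $v_*\ne0$. Since convolution with a Gaussian is injective on functions of exponential growth, there is a function
\[
f_*=e^{-(t-t_0)^2-(x-x_0)^2}g_3(y),\qquad\hat g_3\in C_0^\infty,\qquad\int f_*v_*=1 .
\]
Put $f_\lambda=\chi_0\cdot(f_*\circ\delta_\lambda)$, where $\chi_0$ is a cutoff in $(-1,1)^3$ equal to $1$ near $0$. Then \eqref{fl} holds, because $\sigma\sqrt j\le\lambda+j$.

\smallskip
\emph{Step 2. The perturbed solution.} Write ${}^t\cP=P_0+Q$. Cut off the coefficients of $Q$ in the larger tube, leaving them unchanged on $T$. Let $\Pi=\psi(D_y/\lambda)$, where the cutoff $\psi$ equals $1$ for $|\eta-1|\le2\delta$ and is supported in $|\eta-1|<3\delta$. We have $\|Qv\|_{0,i}\le C\epsilon\|v\|_{2,i}$. For small $\epsilon$ a Neumann series gives $v_i\in\cH_i^2$ with
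\begin{equation}\label{vi}
(P_0+\Pi Q)v_i=g:=\sigma^2g_*\circ\delta_\lambda .
\end{equation}
Moreover $\|v_i\|_{2,i}\le C\|g\|_{0,i}\le C$ and $\|e^{-\kappa_ix}(v_i\circ\delta_\lambda^{-1}-v_{*i})\|\le C\epsilon$. Put $v=v_2-v_1$. For $\epsilon$ small and $\lambda$ large,
\begin{equation}\label{main}
\Big|\int f_\lambda v\Big|\ge\frac1{2\sigma^2\lambda},\qquad
\|v\|_{L^2(x\le-1)}\le Ce^{-\kappa_1\sigma},\qquad\|v\|_{L^2(x\le L+2)}\le A .
\end{equation}

We have $(P_0+Q)v=(1-\Pi)Qv$. To estimate this error, let $\Theta$ be the multiplier in $y$ with symbol
\[
\Theta(\eta)=\exp\Big(c\min\big\{\dist(\eta,[\lambda-\delta\lambda,\lambda+\delta\lambda]),\ \delta\lambda\big\}^d\Big).
\]
It commutes with $X_1,X_2,\Pi$, and $\Theta g=g$. Also $\Theta(\eta)\le\Theta(\eta')e^{c|\eta-\eta'|^d}$, while the Fourier transforms in $y$ of the coefficients of $Q$ are $O(\epsilon e^{-2c|\eta|^d})$ if $c$ is small. So $\Theta Q\Theta^{-1}$ also has norm $O(\epsilon)$. Applying $\Theta$ to \eqref{vi} gives $\|\Theta Qv_i\|_{0,i}\le C$. Hence, with a new $c>0$,
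\begin{equation}\label{err}
\|{}^t\cP v\|_{L^2(T)}\le Ce^{-c\lambda^d}.
\end{equation}

Let $V_0=y\partial_y+\frac tk\partial_t$, which is the field \eqref{V} for $H=y$. Its flow is $U_\tau w=w(e^{\tau/k}t,x,e^\tau y)$. Conjugation by $U_\tau$ changes $X_1,X_2,\Pi$ into $e^{-\tau/k}X_1$, $X_2$, $\psi(e^{-\tau}D_y/\lambda)$. Thus for small $\tau$ the operator $U_\tau(P_0+\Pi Q)U_{-\tau}:\cH_i^2\to\cH_i^0$ is invertible and smooth in $\tau$. Its $l$-th derivative has norm at most $C^{l+1}l!^{1/d}$, uniformly in $\lambda$. The same bound holds for $U_\tau g$, because $U_\tau$ commutes with the dilations. The spectrum of $v_i$ lies in $|\eta/\lambda-1|\le3\delta$, so $U_\tau v_i\in\cH^2_i$ for small $\tau$. It solves the conjugated equation, and is therefore smooth in $\tau$. Leibniz' rule and induction give $\|V_0^jv_i\|_{2,i}\le C^{j+1}j!^{1/d}$. Hence
\begin{equation}\label{V0}
\|V_0^jv\|_{L^2(T)}\le AC^jj!^{1/d}\qquad\text{for all }j .
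\end{equation}

\smallskip
\emph{Step 3. The sides of the tube.} We claim that the $L^2$ norm of $v$ is negligible on
\[
\mathcal S=\{1\le\max(|t|,|y|)\le\tfrac32,\ -\tfrac32\le x\le L+\tfrac32\}.
\]
For small $\epsilon$, the energy inequality and Poincar\'e's inequality in $t$ give $\|w\|\le C\|\cP w\|$ for $w\in C_0^\infty(T)$. By duality and \eqref{err}, we can write $v=v'+v''$ on $T$ with
\[
{}^t\cP v'=0,\qquad\|v''\|_{L^2(T)}\le Ce^{-c\lambda^d}.
\]

We work on fixed compact subsets of the cubes $T_{\{x_0\}}$, uniformly in $x_0\in[0,L]$. By Proposition \ref{est}(A), with length zero, the derivatives of $v'$ of order at most $2N$ are bounded by $AN^{CN}$. By \eqref{V0} the same bound holds in $L^2$ for $V_0^jv''$, $j\le2N$. Where $y\ne0$ take coordinates in which $V_0=\partial_z$, and a cutoff $\phi$. Since $N\log N=o(\lambda^d)$,
\[
\|\partial_z^j(\phi v'')\|^2\le\|\phi v''\|\,\|\partial_z^{2j}(\phi v'')\|\le1,\qquad j\le N .
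\]
So $\|V_0^jv'\|\le A(CN^{1/d})^j$ locally, for $j\le N$. Now apply Lemma \ref{ell} where $y\ne0$, and Proposition \ref{est}(B) where $t\ne0$. Away from the axis we get
\begin{equation}\label{side}
\|\partial^\alpha v'\|\le A(CN^{1/d})^{|\alpha|},\qquad|\alpha|\le N .
\end{equation}

Let $\phi_1(t,y)$ be a cutoff in $0<\max(|t|,|y|)<2$, equal to $1$ near $\mathcal S$. Let $\Pi_1=\psi_1(D_y/\lambda)$, where $\psi_1$ is a cutoff in $(\frac12,2)$ equal to $1$ for $|\eta-1|\le4\delta$. For $-\frac32\le x\le L+\frac32$,
\[
v=\Pi_1v=\Pi_1(\phi_1v')+\Pi_1(\phi_1v'')+\Pi_1((1-\phi_1)v).
\]
By \eqref{side} the first term has norm at most $A(CN^{1/d}/\lambda)^N$, which is negligible because $b<d$. The second is negligible too. So is the third on $\mathcal S$, since the kernel of $\Pi_1$ is $O(\lambda e^{-c|\lambda(y-y')|^d})$. This proves the claim.

\smallskip
\emph{Step 4. The pairing.} Suppose that $u$ satisfies \eqref{h1} and \eqref{h2}. Let $\chi$ be a cutoff equal to $1$ where $|t|$, $|y|$ and $\dist(x,[0,L])$ are at most $1$, and supported where they are less than $\frac32$. Then
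\[
\int f_\lambda v=\int\chi(f_\lambda-\cP u)v+\int\chi u\;{}^t\cP v-\int v\,[\cP,\chi]u .
\]
The first two integrals on the right are negligible. Split the last one according to the value of $x$. The part $-1\le x\le L+1$ is negligible by Step 3. The part $x\le-1$ is $O(\lambda^{C_0}e^{-\kappa_1\sigma})$ by \eqref{main}. Since the spectrum of $v$ lies in $\eta\ge\lambda/2$, the part $x\ge L+1$ is at most
\[
A(2/\lambda)^N\|\partial_y^N[\cP,\chi]u\|_{L^2(x\ge L+1)}\le A\big(C(\lambda^d+N^{1/d})/\lambda\big)^N,
\]
which is negligible. For large $\lambda$ this contradicts the first inequality in \eqref{main}.
\end{proof}

\subsection{An a priori inequality}
Let $U_0$ be a small relatively compact neighborhood of $K$. Since $Z$ is transversal to $S$, Poincar\'e's inequality along $Z$ holds in $U_0$ with a small constant. The energy inequality then gives $\|w\|\le C\|{}^tPw\|$ for $w\in C_0^\infty(U_0)$. Thus $P$ has a bounded right inverse $\mathcal E$ on $L^2(U_0)$. By hypoellipticity, the $C^1$ norm of $\mathcal Ef$ on a compact subset of $U_0$ is bounded in terms of finitely many derivatives of $f$.

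By Grauert's theorem we may embed $M$ analytically in some $\R^n$. For functions on $\R^n$ put $\|F\|_{(s)}=\sup_\alpha\sup|\partial^\alpha F|/|\alpha|!^s$.

Assume $\cR(s,r)$, and let $K\subset U\subset U_0$ with $U$ open. The pairs $(u,F)$ with $u\in L^2(U)$, $\|F\|_{(s)}<\infty$ and $Pu=F|_U$ form a Banach space. It is the union, over $l\ge1$, of the closed convex symmetric sets on which $|\partial^\alpha u|\le l^{|\alpha|+1}|\alpha|!^r$ in the ball of radius $1/l$ about $p$. By Baire's theorem there is a ball $\mathcal B$ about $p$ such that, for all these pairs,
\begin{equation}\label{baire}
\sup_{\mathcal B}|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!^r\big(\|u\|_{L^2(U)}+\|F\|_{(s)}\big).
\end{equation}

Below we apply Lemma \ref{tube} to arcs whose parameter $0$ is at their \emph{final} point. We then translate $x$ so that $\tilde I=[0,L]$. Property (d) then refers to $T_{\{L\}}$.

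\subsection{Points which are not confined}
Suppose that $p$ is not confined and that $\cR(s,r)$ holds with $r<k+1$. Choose \eqref{abd} so that $br<d$. We may assume that leaves through points arbitrarily near $p$ leave $U_0$, and we take $U\Subset U_0$. There is then an injective arc in $U_0$ from a point outside $\overline U$ to a point of $\mathcal B$. For a small fixed width its tube $\Psi$ is injective and relatively compact in $U_0$, with $\Psi(T_{\{0\}})\cap U=\emptyset$ and $\Psi(T_{\{L\}})\subset\mathcal B$.

Put $f=(\theta'^{-2}f_\lambda)\circ\Psi^{-1}$, extended by zero, and $u=\mathcal Ef$. Then $u\circ\Psi$ satisfies \eqref{h1}. Since $Pu=0$ in $U$, \eqref{baire} gives $|\partial^\alpha u|\le\lambda^C(CN^r)^{|\alpha|}$ on $\mathcal B$ for $|\alpha|\le N+1$. As $br<d$, \eqref{h2} holds as well. This contradicts Proposition \ref{trans} and proves (iii).

\subsection{Limit cycles}
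Let $p$ lie on a limit cycle $\Gamma\subset K$ of multiplicity $m$, and suppose that $\cR(s,r)$ holds with $s\le r<r_m(s)$. Then $s<k+1$ and
\[
\frac rs-\frac1{\nu_m}\Big(\frac1s-\frac1{k+1}\Big)<1 .
\]
We can therefore choose \eqref{abd} so that
\begin{equation}\label{choice}
b<\frac1s,\qquad\frac rs-\vartheta<d,\qquad\text{where }\ \vartheta=\frac1{\nu_m}\Big(a-\frac1{k+1}\Big).
\end{equation}

Take $U=U_0$. Fix a point $y_0\ne0$ of the transversal through $p$, close to $p$. One of its half-leaves spirals to $\Gamma$ inside $U_0$, through the points $y_j=h^j(y_0)$. Stop it at a point $y_l$ with $|y_l|^m\asymp\lambda^{-\vartheta}$, and take that point as origin. By \eqref{orbit} and \eqref{den}, this arc has width $\rho=\rho_*|y_l|^m$, where $\rho_*$ is small and independent of $\lambda$, and $\rho J\asymp\rho_*|y_j|^m$ near $y_j$. With $\rho_*$ fixed, the length of its tube satisfies
\[
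L\le C\sum_{j<l}|y_j|^{-\frac m{k+1}}\le C\int_{|y_l|}^{|y_0|}y^{-m-\frac m{k+1}}\,dy\le C|y_l|^{-m\nu_m}\le C\lambda^a/\sigma .
\]

On $T_{\{0\}}$ we have $\rho_x\asymp1$, so $\Psi^{-1}$ is uniformly analytic there. Hence $f=(\theta'^{-2}f_\lambda)\circ(\Psi|_{T_{\{0\}}})^{-1}$ satisfies bounds of the form \eqref{fl}. After an initial segment, the half-leaf stays at a positive distance from $y_0$. By Lemma \ref{tube}(b), if $\rho_*$ is small, no other part of the tube is mapped into the support of $f$. Thus $\theta'^2f\circ\Psi=f_\lambda$ on the whole tube.

We now replace $f$ by an entire function. Using an analytic retraction and a $G^{1/d}$ cutoff, extend $f$ to a function $F_0$ on $\R^n$, supported in a fixed compact set and satisfying \eqref{fl}. Then $|\hat F_0(\xi)|\le Ce^{-c|\xi|^d}$ for $|\xi|\ge C_1\lambda$. Define $F$ by truncating $\hat F_0$ to $|\xi|\le C_1\lambda$. Then
\[
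|F-F_0|\le Ce^{-c\lambda^d},\qquad|\partial^\alpha F|\le\lambda^C(C_1\lambda)^{|\alpha|},\qquad\|F\|_{(s)}\le e^{C\lambda^{1/s}} .
\]
Put $u=\mathcal E(F|_{U_0})$. Then $u\circ\Psi$ satisfies \eqref{h1}.

Let $N_1=\lceil\lambda^{1/s}\rceil$. Take an Ehrenpreis cutoff $\phi\in C_0^\infty(\mathcal B)$, equal to $1$ on a fixed smaller ball, with $|\partial^\alpha\phi|\le(CN_1)^{|\alpha|}$ for $|\alpha|\le N_1$. By \eqref{baire}, $\|\nabla^{N_1}(\phi u)\|\le(C\lambda^{r/s})^{N_1}$, while $\|\phi u\|\le\lambda^C$. Interpolation and Sobolev's inequality give
\[
|\partial^\alpha u|\le\lambda^C(C\lambda^{r/s})^{|\alpha|},\qquad|\alpha|\le N+1,
\]
on the smaller ball, which contains $\Psi(T_{\{L\}})$ for large $\lambda$. By Lemma \ref{tube}(d) and \eqref{chain}, each $y$-derivative of $u\circ\Psi$ on $T_{\{L\}}$ costs a factor $C\rho\lambda^{r/s}\le C\lambda^{r/s-\vartheta}$. By \eqref{choice}, $u\circ\Psi$ satisfies \eqref{h2}. This contradicts Proposition \ref{trans}, and the proof of Theorem \ref{th:1} is complete.\qed

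\section{The case of dense bicharacteristics}

The proof of (iii) did not use the hypothesis on the leaf through $p$. It remains to consider a confined point whose leaf is dense in a component of $S$. That component is compact. By Schwartz' theorem a finite cover of it is a torus, on which the foliation has a closed transversal whose return map $h$ has irrational rotation number. The next lemma is in the spirit of the quadratic growth bounds for $(h^j)'$ in \cite{PS,Wa}.

\begin{lemma}\label{circle}
Let $h$ be a smooth circle diffeomorphism with irrational rotation number. There are $C,c>0$ such that, for all $y$ and all small $\rho$, some integer $j_\rho$ satisfies
\[
\sum_{j<j_\rho}(h^j)'(y)\le\frac C\rho,\qquad\sum_{j<j_\rho}(h^j)'(y)^{-1/(k+1)}\ge c\rho^{-1/2}.
\]
\end{lemma}

\begin{proof}
Lift $h$ to $\R$. Let $p_n/q_n$ be the convergents of the rotation number, with $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Put $g_n=h^{q_n}-p_n$ and $\ell_n(y)=|g_n(y)-y|>0$. We use the estimates of Denjoy and Yoccoz (\cite{Yo}; see also \cite{EFK}): $\ell_n\to0$ uniformly, and there are positive $\epsilon_n\to0$ such that
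\begin{equation}\label{yoc}
\begin{gathered}
\sum_{j<q_n}(h^j)'\le\frac C{\ell_{n-1}},\qquad|\ell_{n-1}'|+|\ell_n'|\le\epsilon_n,\\
|(\log(h^j)')'|\le\frac{\epsilon_n}{\ell_{n-1}}\quad(0\le j\le q_n).
\end{gathered}
\end{equation}
Put $A_n=\sum_{j<q_n}((h^j)')^{-1/(k+1)}$. From now on, functions without an argument are evaluated at $y$, and $\sim$ means that the ratio tends to $1$ uniformly in $y$. We take $n$ large.

For $|z-y|\le4\ell_{n-1}$, \eqref{yoc} gives $\ell_{n-1}(z)\sim\ell_{n-1}$, $A_n(z)\sim A_n$, $A_{n-1}(z)\sim A_{n-1}$ and $|\ell_n''(z)|\le2\epsilon_n/\ell_{n-1}$. The points $g_n^i(y)$ move monotonically towards $g_{n-1}^{-1}(y)$, which is at distance $\sim\ell_{n-1}$ from $y$. The last one which does not pass it has $i=a_{n+1}\ge1$, and is at distance $\sim\ell_{n+1}$ from it. In particular $\ell_n\le2\ell_{n-1}$.

Since $\ell_n$ is positive, Taylor's formula gives
\[
|\ell_n'(z)|\le\frac{\ell_n(z)}w+\frac{\epsilon_nw}{\ell_{n-1}},\qquad|z-y|\le3\ell_{n-1},\quad0<w\le\ell_{n-1}.
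\]
Let $\ell_n\le\rho\le\ell_{n-1}$ and, with $c$ small and fixed, put
\[
i_\rho=c\min\Big\{\frac{\ell_{n-1}}\rho,\Big(\frac{\ell_{n-1}}{\epsilon_n\rho}\Big)^{1/2}\Big\}.
\]
The choice $w=\rho i_\rho/c$ shows that $|\ell_n'(z)|\le4c/i_\rho$ wherever $\ell_n(z)\le3\rho$ in this interval. By induction on the integers $0\le i\le i_\rho$,
\[
\ell_n(g_n^iy)\le2\rho,\qquad|g_n^iy-y|\le2c\ell_{n-1},\qquad\tfrac12\le(g_n^i)'(y)\le2 .
\]
For $j_\rho=(\lfloor i_\rho\rfloor+1)q_n$ we obtain
\begin{equation}\label{blocks}
\sum_{j<j_\rho}(h^j)'\le C\frac{i_\rho+1}{\ell_{n-1}}\le\frac C\rho,\qquad
\sum_{j<j_\rho}((h^j)')^{-1/(k+1)}\ge\tfrac14i_\rho A_n .
\end{equation}
Every small $\rho$ lies in $[\ell_n,\ell_{n-1}]$ for some large $n$, and $i_\rho\ge c(\ell_{n-1}/\rho)^{1/2}$. So it suffices to bound $A_n\ell_{n-1}^{1/2}$ from below. We show that the comparable quantity
\[
B_n=\frac{A_n\ell_{n-1}+A_{n-1}\ell_n}{(\ell_{n-1}+\ell_n)^{1/2}}
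\]
is nondecreasing for $n\ge n_0$, with $n_0$ independent of $y$.

Suppose $\ell_n<\epsilon_n^{1/2}\ell_{n-1}$, and take $\rho=\ell_n$. Then $\lfloor i_\rho\rfloor+1$ steps of $g_n$ move $y$ by less than $\ell_{n-1}/2$, so $j_\rho\le q_{n+1}$. Also $i_\rho\ge c\epsilon_n^{-1/4}(\ell_{n-1}/\ell_n)^{1/2}$. By \eqref{blocks}, $B_{n+1}\ge c'\epsilon_n^{-1/4}B_n\ge B_n$.

Suppose $\ell_n\ge\epsilon_n^{1/2}\ell_{n-1}$. Then $\ell_n(z)\sim\ell_n$ for $|z-y|\le4\ell_{n-1}$. Hence $a_{n+1}\le2\epsilon_n^{-1/2}$, and $(g_n^i)'\sim1$ for $i\le a_{n+1}$. It follows that
\[
A_{n+1}\sim a_{n+1}A_n+A_{n-1},\qquad\ell_{n-1}\sim a_{n+1}\ell_n+\ell_{n+1}.
\]
So the ratio of the numerators of $B_{n+1}$ and $B_n$ tends to $1$, while $\ell_{n-1}+\ell_n\ge(\frac43-o(1))(\ell_n+\ell_{n+1})$. Again $B_{n+1}\ge B_n$.
\end{proof}

Apply the lemma to $h$ and to $h^{-1}$. By \eqref{den}, $p$ has exponent $\frac12+\frac1{k+1}=\nu_2$ in its component of $S$. Proposition \ref{reg} gives $\cR(s,r_2(s))$. Since $r_m(s)$ does not increase with $m$, we can combine this with Theorem \ref{th:1} into a statement with no exception on the leaf.

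\begin{theorem}\label{th:2}
Let $P$ satisfy {\rm (H)}, let $p$ be confined and let $1\le s\le k+1$. If $p$ is on a hyperbolic limit cycle, the least $r$ for which $\cR(s,r)$ holds is $k+1$. In every other case $\cR(s,r)$ holds for
\[
r=r_2(s)=\frac{(k+1)(s+2)}{k+3},
\]
and this value is optimal on limit cycles of multiplicity two. In particular, away from hyperbolic cycles, analytic data give solutions of Gevrey order less than $3$ at confined points, whatever the value of $k$.
\end{theorem}

\end{document}
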